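\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[title]{appendix}
\usepackage{enumerate}
\usepackage[margin=2cm]{geometry}
\usepackage{parskip}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\id}{\,\mathrm d}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}

\begin{document}
\title{Sharp asymptotics of inertial particles with memory\\ and the absence of a slow manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Without the Basset--Boussinesq memory term, the velocity of a small inertial particle converges to a function of its position and of time. With memory, Langlois, Farazmand and Haller showed that the particle velocity ends up $\cO(\eps)$-close to the fluid velocity, provided that the response time $\eps$ times the largest velocity gradient is less than one. Here we bound the particle velocity for every $\eps$, and we derive an envelope that involves the rate of strain in place of the full gradient. For small $\eps$, we construct an explicit field that all particle velocities approach at the rate $t^{-3/2}$, up to an error of order $(\eps/|\log\eps|)^{3/2}$. We prove that this error is optimal, including its constant, for both heavy and light particles: there are smooth steady flows in which particles meet at arbitrarily late times with velocities that differ by twice this amount. The Maxey--Riley equation with memory therefore has no attracting slow manifold in general, however small the particles are. For compactly supported flows, the optimal error has order $\eps^{3/2}|\log\eps|^{-5/2}$.
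\end{abstract}

\section{Introduction}
A small rigid sphere carried by a fluid deviates from the fluid trajectories because of its inertia. The standard model of its motion is the Maxey--Riley (MR) equation \cite{MR}. Let $u(x,t)$ be the fluid velocity on $\R^n$, with $n=2$ or $3$. In dimensionless variables, the position $y$ and the relative velocity $w$ of the particle satisfy
\begin{equation}\label{eq:MR}
\begin{split}
\dot y&=w+A(y,t),\\
\dot w+\frac{\kappa}{\sqrt\eps}\,\frac{\mathrm d}{\mathrm dt}\int_0^t\frac{w(s)}{\sqrt{\pi(t-s)}}\id s+\frac w\eps&=-M(y,t)w+B(y,t),
\end{split}
\end{equation}
with $y(0)=y_0$ and $w(0)=w_0$. Here $\eps$ is the response time of the particle and $\kappa>0$ depends on its density. The fields $A$, $B$ and $M$ are determined by $u$ (see Section \ref{sec:fields}). The integral is the Basset--Boussinesq memory term.

If the memory term is dropped, the long-time behavior of small particles is well understood. Their relative velocity converges exponentially to a field $W(y,t)$ that does not depend on the initial conditions \cite{RJM,FB,HS}. The graph of $W$ is called the slow manifold. It is the reason why a suspension of small particles can be described by a single velocity field.

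Much less is known when memory is retained. Local solutions were constructed by Farazmand and Haller \cite{FH}. Langlois, Farazmand and Haller \cite{LFH} proved that, if $\eps\|M\|_\infty<1$, the solutions are global and $|w|$ stays below an envelope that decays to an $\cO(\eps)$ level. Crisan and Street \cite{CS} obtained global existence for all $\eps$, with bounds that depend on the length of the time interval. Prasath, Vasan and Govindarajan \cite{PVG} recast the equation as a boundary condition for the heat equation and found exact decay rates in special flows. The effect of memory on trapping in a cellular flow is studied in \cite{Kumar}. To our knowledge, the envelope of \cite{LFH} is still the best long-time estimate for general flows.

That envelope does not identify a state to which the particles converge. Formal expansions suggest that memory merely adds a term of order $\eps^{3/2}$ to the field $W$ \cite{DO,FB}, and a reduction of this type was announced in \cite{APS}. One may therefore expect the slow manifold to survive, with algebraic instead of exponential attraction.

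Here we show that it does not, and we determine by how much it fails. We first remove the smallness assumption from the velocity bound of \cite{LFH} and sharpen their envelope (Theorem \ref{thm:envelope}). We then construct a field $W_\eps$ such that, at late times, every solution obeys
\begin{equation}\label{eq:intro}
|w(t)-W_\eps(y(t),t)|\le C|w_0|\Big(\frac\eps t\Big)^{3/2}+(\Lambda+o(1))\Big(\frac{\eps}{\log(1/\eps)}\Big)^{3/2},
\end{equation}
with an explicit constant $\Lambda$ (Theorem \ref{thm:upper}). Finally, we prove that no choice of field can improve the last term, or the constant $\Lambda$, for all flows (Theorems \ref{thm:lower} and \ref{thm:recurrent}). The obstruction is that two particles can be at the same place at the same time with different velocities.

\section{Preliminaries}
\subsection{The fields in the MR equation}\label{sec:fields}
We use the formulation of \cite{LFH}. If $\rho_p$ and $\rho_f$ are the particle and fluid densities, and St and Re are the Stokes and Reynolds numbers, then
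\[
R=\frac{2\rho_f}{\rho_f+2\rho_p},\qquad \eps=\frac{\mathrm{St}}R,\qquad \kappa=\sqrt{\frac{9R}2},\qquad \beta=\frac{3R}2-1,\qquad \gamma=\frac{9R}{2\,\mathrm{Re}}.
\]
Thus $\beta<0$ for aerosols, $\beta>0$ for bubbles and $\beta=0$ for neutrally buoyant particles. Let $a=\mathrm Du/\mathrm Dt=\partial_tu+(\nabla u)u$ be the fluid acceleration, let $g$ be the gravity vector, and put $b=\beta(a-g)$. Then
\begin{equation}\label{eq:fields}
A=u+\frac{\gamma\eps}6\Delta u,\qquad M=\nabla A,\qquad
B=b+\Big(\frac R{20}-\frac16\Big)\gamma\eps\frac{\mathrm D}{\mathrm Dt}\Delta u-\frac{\gamma\eps}6M\Delta u .
\end{equation}
We keep $R\in(0,2)$, $g$ and $\gamma\ge0$ fixed. The value $\gamma=0$ amounts to omitting the Fax\'en corrections.

\subsection{Relaxation functions}
For $\alpha\le1$, let $\psi_\alpha$ be the function with Laplace transform $1/(s+\kappa\sqrt s+\alpha)$, and write $\psi=\psi_1$. The following facts are classical (cf.\ \cite{GM,LFH,PVG}).

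\begin{lemma}\label{lem:psi}
\begin{enumerate}[(i)]
\item For $0\le\alpha\le1$, the function $\psi_\alpha$ is positive and completely monotonic, and $\psi_\alpha(0)=1$.
\item For $0<\alpha\le1$ we have $\int_0^\infty\psi_\alpha=1/\alpha$. As $\tau\to\infty$,
\[
\psi_\alpha(\tau)\sim\frac{\kappa\,\tau^{-3/2}}{2\sqrt\pi\,\alpha^2},\qquad
-\psi_\alpha'(\tau)\sim\frac{3\kappa\,\tau^{-5/2}}{4\sqrt\pi\,\alpha^2},\qquad
\psi_0(\tau)\sim\frac1{\kappa\sqrt{\pi\tau}} .
\]
\item For all $\alpha\le1$ we have $\psi_\alpha=\sum_{j\ge1}(1-\alpha)^{j-1}\psi^{*j}=\psi+(1-\alpha)\psi*\psi_\alpha$. For $\alpha<0$ this function is unbounded.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\alpha\ge0$ the transform has no poles in the plane cut along $(-\infty,0]$. Moving the inversion contour onto the cut gives
\[
\psi_\alpha(\tau)=\frac\kappa\pi\int_0^\infty\frac{\sqrt r\,e^{-r\tau}}{(r-\alpha)^2+\kappa^2r}\id r .
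\]
This formula gives complete monotonicity and, by Watson's lemma, the asymptotics. The value at zero and the integral are read off from the transform at $s=\infty$ and $s=0$. The series in (iii) converges because $\psi^{*j}(\tau)\le\tau^{j-1}/(j-1)!$. Its transform is a geometric series with the required sum. For $\alpha<0$ that sum has a pole at some $s>0$, so $\psi_\alpha$ cannot be bounded.
\end{proof}

We work in the time $t$ of \eqref{eq:MR} and put $\Psi(t)=\psi(t/\eps)$. By Lemma \ref{lem:psi},
\begin{equation}\label{eq:Psi}
\int_0^\infty\Psi=\eps,\qquad \Psi(t)\asymp(1+t/\eps)^{-3/2},\qquad (\Psi*\Psi)(t)\le2\eps\Psi(t/2)\le C\eps\Psi(t).
\end{equation}
The symbol $\asymp$ means that the ratio of the two sides lies between two positive constants.

\subsection{Set-up and assumptions}
We make the same regularity assumptions as \cite{LFH}.
\begin{description}
\item[(H)] The derivatives $\partial_x^ju$ with $|j|\le3$ and $\partial_t\partial_x^ju$ with $|j|\le2$ are bounded and Lipschitz continuous on $\R^n\times[0,\infty)$.
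\end{description}
Let $G=B+\partial_tA+MA$. Under (H), the fields $A$, $B$, $M$ and $G$ are Lipschitz continuous and are bounded by constants $L_A$, $L_B$, $L_M$ and $L_G$.

As in \cite{LFH}, a \emph{solution} means a mild solution: $w$ is continuous, $\dot y=w+A(y,t)$, $y(0)=y_0$, and
\begin{equation}\label{eq:mild}
w=\Psi w_0+\Psi*(B-Mw).
\end{equation}
Convolutions are taken over $[0,t]$, and a field inside a convolution is evaluated along the path $(y(\cdot),\cdot)$. Our starting point is the following result.

\begin{theorem}[Langlois, Farazmand \& Haller \cite{LFH}]\label{thm:LFH}
If (H) holds and $\eps L_M<1$, then, with $\tau=t/\eps$,
\[
|w(t)|\le|w_0|\sum_{j\ge1}(\eps L_M)^{j-1}\psi^{*j}(\tau)+\eps L_B\int_0^\tau\psi+\frac{\eps^2L_ML_B}{1-\eps L_M}.
\]
Moreover, $w$ is bounded and $\limsup_{t\to\infty}|w(t)|\le\eps L_B/(1-\eps L_M)$.
\end{theorem}

In statements about small $\eps$ we write $\ell=\log(1/\eps)$. Constants $C$, and those implied by $\cO$ and $\asymp$, are independent of $\eps$, of time and of the initial conditions. The symbol $o(\cdot)$ refers to $\eps\to0$ and is uniform in the same sense.

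\section{Asymptotic behavior}
\subsection{Arbitrary $\eps$}
Let $L_S\ge0$ be any constant such that
\[
\xi\cdot M(x,t)\xi\ge-L_S|\xi|^2\qquad\text{for all }x,t,\xi .
\]
One can always take $L_S=L_M$. The best choice, however, depends only on the symmetric part of $M$. For $\gamma=0$ it is the largest compressive rate of strain, and the vorticity does not enter.

\begin{theorem}\label{thm:envelope}
Assume (H), let $\eps>0$ be arbitrary, and put $\alpha=1-\eps L_S$. Each initial condition has a unique global solution, with the following properties.
\begin{enumerate}[(i)]
\item The relative velocity is bounded: $|w(t)|\le|w_0|\Psi(t)+2L_A+\eps L_G$.
\item It satisfies
\begin{equation}\label{eq:envelope}
|w(t)|\le|w_0|\,\psi_\alpha(t/\eps)+\eps L_B\int_0^{t/\eps}\psi_\alpha .
\end{equation}
\item If $\eps L_S<1$, the first term in \eqref{eq:envelope} decays as $t^{-3/2}$ and the second is at most $\eps L_B/(1-\eps L_S)$.
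\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix \ref{app:envelope}.
\end{proof}

Global existence for all $\eps$ is due to \cite{CS}; the new statements are the bounds. By Lemma \ref{lem:psi}(iii), the choice $L_S=L_M$ in \eqref{eq:envelope} already implies Theorem \ref{thm:LFH}.

If $\beta=\gamma=0$, then $B=0$ and fluid trajectories solve \eqref{eq:MR}. Their stability in the presence of memory was raised as a question in \cite[Appendix B]{Daitche}. Theorem \ref{thm:envelope} shows that the set $\{w=0\}$ is globally attracting whenever $\eps L_S\le1$, with $|w|=\cO(t^{-1/2})$ in the borderline case. This extends the strain criterion of Sapsis and Haller \cite{SH} to the equation with memory. In this setting the envelope cannot be improved.

\begin{prop}\label{prop:sharp}
Let $\beta=\gamma=0$, and fix $\eps$, $L_S$, $|w_0|$ and $t$. The supremum of $|w(t)|$ over all solutions in all steady incompressible flows that satisfy (H) and admit the constant $L_S$ equals $|w_0|\psi_\alpha(t/\eps)$. In particular, for $\eps L_S>1$ and $w_0\neq0$, this class of flows has no common bounded envelope.
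\end{prop}
\begin{proof}
See Appendix \ref{app:envelope}.
\end{proof}

\subsection{Small $\eps$}
We now identify the asymptotic state. Let $U$ and $\sigma>0$ be constants with $|u|\le U$ and $\xi\cdot(\nabla u)\xi\ge-\sigma|\xi|^2$ everywhere. Define
\begin{equation}\label{eq:T}
T=\frac1\sigma\Big(\frac32\ell-\log\ell\Big),\qquad
\Lambda=\frac{\kappa|\beta|U}{2\sqrt\pi}\Big(\frac{2\sigma}3\Big)^{3/2}.
\end{equation}
Given $x$ and $t\ge T$, follow the field $V=A+\eps b$ backward in time by solving
\[
X'(s)=-V(X(s),t-s),\qquad X(0)=x .
\]
Then set
\begin{equation}\label{eq:W}
W_\eps(x,t)=\beta\left[\int_0^T\Psi(s)\,a(X(s),t-s)\id s+\Psi(T)\,u(X(T),t-T)-g\int_0^t\Psi\right].
\end{equation}
Evaluating this field requires only an ordinary differential equation over a time interval of length $T$.

\begin{theorem}\label{thm:upper}
Assume (H). For all small enough $\eps$, every solution has the following properties.
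\begin{enumerate}[(i)]
\item For $t\ge1$, we have $|w(t)-\eps b(y(t),t)|\le C|w_0|(\eps/t)^{3/2}+C\eps^{3/2}$.
\item For $t\ge2T$,
\[
|w(t)-W_\eps(y(t),t)|\le C|w_0|(\eps/t)^{3/2}+(\Lambda+o(1))\,\eps^{3/2}\ell^{-3/2}.
\]
\item If $u$ vanishes outside a fixed ball, then for $t\ge2T$,
\[
|w(t)-W_\eps(y(t),t)|\le C(1+|w_0|)(\eps/t)^{3/2}+C\eps^{3/2}\ell^{-5/2}.
\]
\item If $\beta=\gamma=0$, then $|w(t)-\Psi(t)w_0|\le C\eps|w_0|\Psi(t)$ for all $t\ge0$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix \ref{app:upper}.
\end{proof}

In case (iv) we have $W_\eps=0$ and $|w(t)|\asymp|w_0|(1+t/\eps)^{-3/2}$ in every flow. The rate $t^{-3/2}$ is therefore exact.

The logarithm has a simple origin. By (i), the present position determines the position at time $t-s$ up to an error $\eps^{3/2}e^{\sigma s}$, which is small only up to $s\approx T$. The particle, however, also remembers its velocity before that time, with total weight $\Psi(T)\asymp(\eps/\ell)^{3/2}$. The next section shows that this older information can be impossible to recover from the position.

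\section{Non-existence of a slow manifold}
The accuracy of the best possible velocity field is
\[
\cE(\eps)=\inf_W\ \limsup_{t\to\infty}\ \sup_{y_0\in\R^n,\ |w_0|\le1}|w(t)-W(y(t),t)| .
\]
The infimum runs over all functions $W:\R^n\times[0,\infty)\to\R^n$, with no regularity or invariance required. A uniformly attracting slow manifold would give $\cE(\eps)=0$. Theorem \ref{thm:upper} gives $\cE(\eps)\le(\Lambda+o(1))\eps^{3/2}\ell^{-3/2}$. On the other hand, when two particles are at the same point, every $W$ misses one of their velocities by at least half the difference.

\begin{theorem}\label{thm:lower}
Let $\beta\ne0$, and let $\gamma\ge0$ and $g$ be arbitrary. For each $p\in\{3/2,5/2\}$, there exist a smooth, steady, incompressible flow satisfying (H) and a constant $c>0$ with the following property. For every small enough $\eps$ and every $t_*\ge\ell^2$, there are two solutions with $w_0=0$ such that
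\begin{equation}\label{eq:collision}
y^+(t_*)=y^-(t_*),\qquad |w^+(t_*)-w^-(t_*)|\ge(2c-o(1))\,\eps^{3/2}\ell^{-p}.
\end{equation}
\begin{enumerate}[(i)]
\item For $p=3/2$ and $\beta<0$, the flow can be chosen so that $c=\Lambda$. Hence $\cE(\eps)\sim\Lambda\,\eps^{3/2}\ell^{-3/2}$.
\item For $p=3/2$ and $\beta>0$, it can be chosen so that $c/\Lambda$ is as close to $1$ as desired.
\item For $p=5/2$, it can be chosen with compact support. Hence $\cE(\eps)\asymp\eps^{3/2}\ell^{-5/2}$.
\end{enumerate}
\end{theorem}

The two particles share a position but not a velocity, so their trajectories do not intersect in phase space at that time. They also depend on $t_*$. This leaves room for a graph that attracts each trajectory separately, without uniformity. The next theorem excludes that as well.

\begin{theorem}\label{thm:recurrent}
Let $\beta\ne0$. There exist a smooth, time-dependent, incompressible flow satisfying (H), a constant $c>0$ and a sequence $\eps_j\to0$ such that, for each $\eps=\eps_j$, one pair of solutions with $w_0=0$ satisfies \eqref{eq:collision} with $p=3/2$ along a sequence of times $t_*\to\infty$.
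\end{theorem}

The proofs consist of four steps.
\begin{description}
\item[Step 1.] Constructing flows in which two streams meet at a stagnation point.
\item[Step 2.] Showing that a small relative velocity at this point determines the stream from which the particle came, and that the memory of that stream reproduces the same relative velocity.
\item[Step 3.] Turning this consistency into exact solutions by a fixed point argument.
\item[Step 4.] Reversing the flow periodically, so that the same two particles meet again.
\end{description}

We choose coordinates in which $g$ is parallel to $e_2$. It suffices to treat $n=2$. For $n=3$ we use the flow $(u(x_1,x_2,t),0)$ and particles in the invariant plane $x_3=0$. When compact support is required, we multiply this flow by a cut-off in $x_3$ that equals one near zero.

\subsection{Construction of the flows}\label{sec:flows}
Consider the incompressible field
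\begin{equation}\label{eq:u0}
u_0(x)=\big(-f(x_1)f'(x_2),\ f'(x_1)f(x_2)\big)
\end{equation}
with one of the following profiles.
\begin{description}
\item[Open case ($p=3/2$).] $f=\tanh$.
\item[Confined case ($p=5/2$).] $f$ is smooth and odd, $f(x)=x$ on $[0,1]$, $f>0$ on $(0,\rho)$ and $f=0$ on $[\rho,\infty)$, for some $\rho>2$.
\end{description}
The origin is a saddle whose stable direction is $e_1$. In the open case, put $f_i=\tanh x_i$. Then
\[
|u_0|^2\le f_1^2(1-f_2^2)+f_2^2(1-f_1^2)\le1 .
\]
The symmetric part of $\nabla u_0$ has diagonal entries $\mp(1-f_1^2)(1-f_2^2)$ and off-diagonal entries $f_1f_2(f_1^2-f_2^2)$. Its norm is at most $(1-f_1^2)(1-f_2^2)+|f_1^2-f_2^2|\le1$. Hence $u_0$ admits $U=\sigma=1$.

For aerosols we use $u_0$ itself, and we set $\Phi=\mathrm{id}$ and $\varsigma=1$. For bubbles the memory force has the opposite sign, so we let the streams make a half-turn before they meet. Let $\chi$ be a smooth function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and fix $\eta\in(0,1)$. Let $\Phi(x)=Q(x)x$, where $Q(x)$ is the rotation by the angle $\pi\chi(\eta\log(|x|/2))$. Set $\varsigma=-1$, and take $\rho>2e^{1/\eta}$ in the confined case. For either sign of $\beta$, define
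\begin{equation}\label{eq:u}
u=(D\Phi\,u_0)\circ\Phi^{-1},\qquad\text{and note that}\quad\beta\varsigma=-|\beta| .
\end{equation}
The map $\Phi$ is odd and preserves area. Therefore $u$ is odd and incompressible, and all its derivatives are bounded. We have $\Phi(x)=x$ for $|x|\le2$. We also have $\Phi(x)=\varsigma x$ for all large $|x|$, and near the circle $|x|=\rho$ in the confined case.

For bubbles, $D\Phi=Q+\cO(\eta)$ and $D^2\Phi=\cO(\eta)$. Hence $(\nabla u)\circ\Phi=Q(\nabla u_0)Q^{-1}+\cO(\eta)$, and the open flow admits $U=\sigma=1+\cO(\eta)$.

From now on the flow $u$ is fixed, and we use the quantities
\[
\delta=\eps^{3/2}\ell^{-p},\qquad S=\tfrac34\ell,\qquad T=\tfrac32\ell-\log\ell,\qquad
m(s)=\begin{cases}|\beta|\,\Psi(T-s)&\text{(open)},\\ |\beta|\,\rho\,|\Psi'(T-s)|&\text{(confined)}.\end{cases}
\]
By Lemma \ref{lem:psi}, $m(s)\asymp\delta$ for $|s|\le S$. Moreover $m(0)=(c+o(1))\delta$, where
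\begin{equation}\label{eq:c}
c=\frac{\kappa|\beta|}{2\sqrt\pi}\Big(\frac23\Big)^{3/2}\quad\text{(open)},\qquad
c=\frac{3\kappa|\beta|\rho}{4\sqrt\pi}\Big(\frac23\Big)^{5/2}\quad\text{(confined)}.
\end{equation}

\subsection{Paths through the stagnation point}
The first lemma follows a path away from the saddle under a small push of definite sign. Here $A$ is the field \eqref{eq:fields} of the steady flow $u$.

\begin{lemma}\label{lem:escape}
Let $h$ and $\xi$ be continuous on $[0,\ell^2]$, with $|h|\le1$, $h=1$ on $[1,\ell^2]$ and $\xi=\cO(\eps)$. Suppose that $\pm\xi_1\asymp\delta$ on $[0,S]$, for one choice of sign. Let
\[
Y'=-h(s)A(Y)+\xi(s),\qquad Y(0)=0 .
\]
Then the following hold for small $\eps$.
\begin{enumerate}[(i)]
\item $|Y(s)|\le C(\delta e^s+\eps\ell)$ on $[0,T]$.
\item In the open case, $Y(s)=\pm\varsigma(s+\log\delta)e_1+\cO(1)$ and $u(Y(s))=\mp\varsigma e_1+o(1)$ on $[T+\sqrt\ell,\ell^2]$.
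\item In the confined case, $Y=\cO(1)$ on $[0,\ell^2]$, and $Y_1(s)=\pm\varsigma\rho+o(1)$ on $[T+\sqrt\ell,\ell^2]$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix \ref{app:escape}.
\end{proof}

The second lemma computes the relative velocity produced by such a history. It concerns trial functions $w$ that satisfy
\begin{equation}\label{eq:window}
|w_1(t_*-s)\pm m(s)|\le\tfrac12m(s).
\end{equation}

\begin{lemma}\label{lem:memory}
Let $t_*\ge\ell^2$. Let $\tilde u$ be a flow that satisfies (H) with bounds independent of $\eps$ and equals $u$ for $t\in[t_*-\ell^2,t_*]$. Mark its fields with a tilde. Let $w=\cO(\eps)$ be continuous and satisfy \eqref{eq:window} for $0\le s\le S$. Let $\dot y=\tilde A(y,t)+w$ with $y(t_*)=0$, and define $\cF w=\Psi*(\tilde B-\tilde Mw)$ along $y$. Then
\begin{equation}\label{eq:reproduce}
(\cF w)_1(t_*-s)=\mp m(s)+o(\delta)
\end{equation}
for $0\le s\le S$, uniformly in $w$ and $t_*$. The same holds for $-S\le s\le0$ if, in addition, $\tilde a(y(t),t)=\cO(\eps^{3/4})$ on $[t_*,t_*+S]$.
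\end{lemma}
\begin{proof}
See Appendix \ref{app:memory}.
\end{proof}

\subsection{Existence of colliding particles}
\begin{proof}[Proof of Theorem \ref{thm:lower}]
Choose $L_B$ and $L_M$ valid for all $\eps\le1$, put $K=2L_B+1$, and fix a sign. Let $\mathcal C$ be the set of $w\in C([0,t_*];\R^2)$ with $|w|\le K\eps$ that satisfy \eqref{eq:window} for $0\le s\le S$. For small $\eps$, this set is nonempty, closed, bounded and convex.

For $w\in\mathcal C$, solve $\dot y=A(y)+w$ backward from $y(t_*)=0$, and define $\cF w$ as in Lemma \ref{lem:memory} with $\tilde u=u$. The map $\cF$ is continuous, because $y$ depends continuously on $w$. If $\eps L_M\le1/2$, then
\begin{equation}\label{eq:ball}
|\cF w|\le\eps(L_B+L_MK\eps)\le K\eps .
\end{equation}
Since $m\asymp\delta$, Lemma \ref{lem:memory} shows that $\cF w$ satisfies \eqref{eq:window}. Thus $\cF(\mathcal C)\subset\mathcal C$ for all $\eps$ below a threshold that does not depend on $t_*$.

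For continuous $F$ we have $(\Psi*F)'=F+\Psi'*F$, and $\int_0^\infty|\Psi'|=1$. The functions in $\cF(\mathcal C)$ are therefore uniformly Lipschitz, and $\cF(\mathcal C)$ is relatively compact. Schauder's theorem gives a fixed point $w^\pm$. By \eqref{eq:mild}, the pair $(y^\pm,w^\pm)$ is a solution with $w_0=0$, and it extends to all times by Theorem \ref{thm:envelope}.

We have $y^\pm(t_*)=0$, and \eqref{eq:reproduce} gives $w_1^\pm(t_*)=\mp(c+o(1))\delta$. This proves \eqref{eq:collision}, and hence $\cE(\eps)\ge(c-o(1))\delta$. Statements (i)--(iii) follow from \eqref{eq:c}, the values of $U$ and $\sigma$ found in Section \ref{sec:flows}, and Theorem \ref{thm:upper}.
\end{proof}

\begin{remark}
If $g=0$, a particle released with $w_0=0$ outside the support of the confined flow never moves. In that case all the colliding particles start in one compact set.
\end{remark}

\subsection{Repeated collisions}
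\begin{proof}[Proof of Theorem \ref{thm:recurrent}]
Let $u$ be the open flow. We first build a flow for one small $\eps$. For $k\ge1$, put
\[
t_k=(3k-2)\ell^2,\qquad I_k=[t_k+\ell^2+1,\ t_{k+1}-\ell^2-1].
\]
Choose a smooth function $\omega(t)$ with $|\omega|\le1$ and with derivatives bounded independently of $\eps$, such that
\[
\omega=1\text{ on }[t_k-\ell^2,t_k],\qquad \omega=-1\text{ on }[t_k+1,t_k+\ell^2],\qquad \omega=0\text{ on }I_k .
\]
Let $L_B$ and $L_M$ be bounds that hold, for all $\eps\le1$, for every flow within distance one of $\omega(t)u(x)$ in the $C^4$ norm. Put $K=2L_B+1$. Let $\mathcal C$ be the set of pairs $(w^+,w^-)$ of continuous functions on $[0,\infty)$ such that $|w^\pm|\le K\eps$ and, for each $k$, $w^\pm$ satisfies \eqref{eq:window} for $|s|\le S$, with $t_*=t_k$ and with the sign $\pm(-1)^k$.

To each such pair we associate two paths and a flow. On the component of $[0,\infty)\setminus\bigcup_jI_j$ that contains $t_k$, let
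\[
\dot y^\pm=\omega(t)A(y^\pm)+w^\pm,\qquad y^\pm(t_k)=0 .
\]
Lemma \ref{lem:escape} applies to $y^\pm(t_k-s)$, with $h=1$ and the sign $\pm(-1)^k$. It also applies to $y^\pm(t_k+s)$, with $h(s)=-\omega(t_k+s)$ and the opposite sign. By part (ii) of that lemma, at both endpoints of $I_k$ the path $y^\pm$ is within $\cO(1)$ of the same point
\[
x_k^\pm=\mp(-1)^k\varsigma\,(\ell^2+\log\delta)\,e_1 .
\]
Let $\nu_k\ge0$ be a smooth bump supported in $I_k$, with integral one, that is $\cO(\ell^{-2})$ together with its derivatives. On $I_k$ we set $\dot y^\pm=\nu_k(t)\lambda_k^\pm+w^\pm$. The constant vector $\lambda_k^\pm$ is determined by matching the two endpoints. It is $\cO(1)$, and the path stays within $\cO(1)$ of $x_k^\pm$.

By cutting off a linear stream function, we obtain an incompressible field $Z_k^\pm$ that depends linearly on $\lambda_k^\pm$, equals $\lambda_k^\pm$ within distance $\ell$ of $x_k^\pm$, and vanishes beyond distance $2\ell$. This field and its derivatives are $\cO(1)$. Define
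\[
\tilde u(x,t)=\omega(t)u(x)+\sum_k\nu_k(t)\big(Z_k^+(x)+Z_k^-(x)\big).
\]
Then $\dot y^\pm=\tilde A(y^\pm,t)+w^\pm$ for all $t\ge0$. The sum is $\cO(\ell^{-2})$ in $C^4$, so the bounds $L_B$ and $L_M$ apply to $\tilde u$ when $\eps$ is small.

Now map $(w^+,w^-)$ to $(\cF w^+,\cF w^-)$, using this flow and these paths. On $[t_k,t_k+S]$ we have $|\tilde a(y^\pm,t)|\le C|y^\pm|=\cO(\eps^{3/4})$ by Lemma \ref{lem:escape}(i). Hence Lemma \ref{lem:memory} and \eqref{eq:ball} show that $\mathcal C$ is mapped into itself. In the topology of locally uniform convergence, $\mathcal C$ is nonempty, closed and convex. The map is continuous, because its values on a bounded interval depend continuously on the values of $w^\pm$ on a larger bounded interval. Its image is uniformly bounded and uniformly Lipschitz, hence relatively compact. The Schauder--Tychonoff theorem gives a fixed point. This is a pair of solutions in the associated flow $\tilde u$, and it satisfies \eqref{eq:collision} at every $t_k$.

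These two solutions stay in the ball $|x|\le C\ell^2$. The stream function of $\tilde u$ is bounded independently of $\eps$. Cutting it off at distance $\ell^3$ therefore preserves the solutions and keeps the bounds in (H) uniform in $\eps$. Finally, carry out the construction for a sequence $\eps_j\to0$, translate the resulting flows so that their supports are at mutual distance at least one, and add them.
\end{proof}

\section{Summary and discussion}
We have shown that, under (H), the velocity of an inertial particle with memory is bounded for every response time. Its envelope is governed by the rate of strain, and it is optimal for neutrally buoyant particles without Fax\'en corrections.

For small particles, the velocities approach the explicit field \eqref{eq:W} up to an error $\Lambda(\eps/\log(1/\eps))^{3/2}$ to leading order. For every density ratio other than one, this is the best possible statement in terms of the speed and strain of the flow. The slow manifold of the memoryless equation is thus replaced by a thin layer. In particular, the expansion of the particle velocity as a field is meaningful through order $\eps^{3/2}$, but in general to no higher power of $\eps$.

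Our lower bounds are obtained in specially constructed flows. We have not determined whether the layer has positive thickness in a generic flow. Nor have we determined its optimal thickness for neutrally buoyant particles when the Fax\'en corrections are retained.

\begin{appendices}
\section{Proofs of Theorem \ref{thm:envelope} and Proposition \ref{prop:sharp}}\label{app:envelope}
We use a version of the extremum principle for fractional derivatives (cf.\ Luchko \cite{Luchko}).

\begin{lemma}\label{lem:min}
Let $F$ be a continuous scalar function and let $h=\psi h_0+\psi*F$. If $\tau_1>0$, $h\ge0$ on $[0,\tau_1]$ and $h(\tau_1)=0$, then $F(\tau_1)\le0$.
\end{lemma}
\begin{proof}
We may modify $F$ after $\tau_1$ so that it is bounded. The derivative $h'=\psi'h_0+F+\psi'*F$ is continuous on $(0,\infty)$ and integrable near zero. Taking Laplace transforms shows that
\[
h'(\tau)+\frac\kappa{\sqrt\pi}\left[\frac{h_0}{\sqrt\tau}+\int_0^\tau\frac{h'(s)}{\sqrt{\tau-s}}\id s\right]+h(\tau)=F(\tau).
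\]
This holds for every $\tau>0$, since both sides are continuous there. At $\tau_1$ we have $h=0$ and $h'\le0$. Integration by parts turns the bracket into $-\frac12\int_0^{\tau_1}h(s)(\tau_1-s)^{-3/2}\id s\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:envelope}]
Along any $C^1$ path with $w=\dot y-A$, the identity $M=\nabla A$ gives $B-Mw=G-\frac{\mathrm d}{\mathrm dt}A(y(t),t)$. After an integration by parts, \eqref{eq:mild} is therefore equivalent to
\begin{equation}\label{eq:v}
\dot y=\Psi v_0-\Psi'*A+\Psi*G,\qquad v_0=w_0+A(y_0,0).
\end{equation}
Integrating once gives $y=y_0+(1*\Psi)v_0+(1-\Psi)*A+(1*\Psi)*G$. This Volterra equation has bounded continuous kernels and globally Lipschitz nonlinearities. Picard iteration yields a unique continuous solution on every bounded interval, and this solution satisfies \eqref{eq:v}. Since $\Psi(t)+\int_0^t|\Psi'|=1$, equation \eqref{eq:v} gives $|\dot y|\le|w_0|\Psi+L_A+\eps L_G$. This proves (i).

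For (ii) we use the time $\tau=t/\eps$, in which $w=\psi w_0+\eps\,\psi*(B-Mw)$. For $\zeta>0$, let
\[
z(\tau)=(|w_0|+\zeta)\psi_\alpha(\tau)+(\eps L_B+\zeta)\int_0^\tau\psi_\alpha>0 .
\]
By Lemma \ref{lem:psi}(iii), $z=\psi z(0)+\psi*(\eps L_Sz+\eps L_B+\zeta)$. Suppose that $|w|=z$ for the first time at $\tau_1>0$, and put $e=w(\tau_1)/|w(\tau_1)|$. Then $h=z-e\cdot w$ satisfies the assumptions of Lemma \ref{lem:min}, with
\[
F(\tau_1)=\eps z(\tau_1)\,(L_S+e\cdot Me)+\eps(L_B-e\cdot B)+\zeta>0 .
\]
This is a contradiction, so $|w|<z$ for all times. Letting $\zeta\to0$ proves (ii). Part (iii) follows from Lemma \ref{lem:psi}(ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
The upper bound is \eqref{eq:envelope}. Let $u_0$ be the flow \eqref{eq:u0} with $f=\tanh$. The flows $L_S\lambda\,u_0(x/\lambda)$ admit the constant $L_S$ for every $\lambda>0$. Take $y_0=0$ and $w_0$ parallel to $e_1$. By \eqref{eq:envelope} and Gronwall's inequality, $w$ and $y$ are bounded on $[0,t]$ uniformly in $\lambda$. As $\lambda\to\infty$, the matrix $M=L_S\nabla u_0(y/\lambda)$ therefore tends uniformly to $L_S\nabla u_0(0)$, which maps $e_1$ to $-L_Se_1$. By Gronwall's inequality again, $w$ tends to the solution of $w=\Psi w_0+L_S\Psi*w$. This solution is $\psi_\alpha(t/\eps)w_0$.
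\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{app:upper}
For a path $y$, a time $t$ and a field $F$, write $F[s]=F(y(t-s),t-s)$. The distant past is controlled by the fact that $a$ is nearly the time derivative of the bounded quantity $u$.

\begin{lemma}\label{lem:tail}
For any $C^1$ path and $0<\theta\le t$,
\[
\int_\theta^t\Psi(s)a[s]\id s=\Psi(\theta)u[\theta]-N+\cO\Big(\int_\theta^t\Psi(s)\,|\dot y(t-s)-u[s]|\id s\Big),
\]
where $N=\Psi(t)u[t]-\int_\theta^t\Psi'(s)u[s]\id s$. Moreover $|N|\le\Psi(\theta)\sup|u|$.
\end{lemma}
\begin{proof}
The chain rule gives $a[s]=-\frac{\mathrm d}{\mathrm ds}u[s]-\nabla u[s]\,(\dot y(t-s)-u[s])$. Integrate by parts, and use $\Psi'\le0$ for the bound on $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
For small $\eps$, the value $L_S=1/(2\eps)$ is admissible. Since $\psi_{1/2}\le C\psi$, Theorem \ref{thm:envelope} gives
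\begin{equation}\label{eq:apriori}
|w|\le C|w_0|\Psi+2\eps L_B .
\end{equation}
If $\beta=\gamma=0$, we may take $L_B=0$, and (iv) follows from \eqref{eq:mild} and \eqref{eq:Psi}.

In general, $|B-b|+|A-u|\le C\eps$. Hence \eqref{eq:Psi}, \eqref{eq:mild} and \eqref{eq:apriori} give
\begin{equation}\label{eq:basic}
|w-\Psi*b|+\Psi*|\dot y-u|\le C\big(|w_0|\Psi+\eps^2\big).
\end{equation}
Fix $t\ge1$ and put $E=|w_0|\Psi(t)+\eps^{3/2}$.

\emph{Part (i).} For $s\le1/2$, the bound \eqref{eq:apriori} and the Lipschitz continuity of $b$ give $|b[s]-b[0]|\le Cs(1+|w_0|\Psi(t))$. Also $\int_0^{1/2}s\Psi(s)\id s+\int_{1/2}^\infty\Psi\le C\eps^{3/2}$. Hence $|(\Psi*b)(t)-\eps b[0]|\le CE$, and (i) follows from \eqref{eq:basic}.

\emph{Part (ii).} Let $t\ge2T$. Let $X$ be the curve in \eqref{eq:W} with $x=y(t)$, and put $z(s)=y(t-s)-X(s)$. By (i) and $\Psi(t/2)\le C\Psi(t)$, we have $|\dot y(t-s)-V[s]|\le CE$ for $s\le T$. The field $V-u$ has Lipschitz constant $\cO(\eps)$. Therefore
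\[
z\cdot z'\le(\sigma+C\eps)|z|^2+CE|z|,\qquad z(0)=0 .
\]
Since $\eps T$ is bounded, it follows that $|z(s)|\le CE(e^{\sigma s}-1)$ on $[0,T]$. The choice of $T$ makes $\eps^{3/2}e^{\sigma T}=1/\ell$. Using $\Psi(s)\le C(\eps/s)^{3/2}$, we get
\[
\int_0^T\Psi|z|\id s+\Psi(T)|z(T)|\le CE\,\eps^{3/2}T^{-3/2}e^{\sigma T}\le CE\,\ell^{-5/2}.
\]
Replacing $X(s)$ by $y(t-s)$ thus changes \eqref{eq:W} by at most $CE\ell^{-5/2}$. We combine this with \eqref{eq:basic} and with Lemma \ref{lem:tail} for $\theta=T$, and obtain
\begin{equation}\label{eq:master}
|w(t)-W_\eps(y(t),t)+\beta N|\le C|w_0|\Psi(t)+C\eps^{3/2}\ell^{-5/2}.
\end{equation}
Finally, $|\beta N|\le|\beta|U\Psi(T)=(\Lambda+o(1))\eps^{3/2}\ell^{-3/2}$ by Lemma \ref{lem:psi}.

\emph{Part (iii).} Let $u$ vanish outside a closed ball of diameter $D$, and put $P(s)=\int_T^su[r]\id r$. This integral receives contributions only between the first and the last $r\in[T,s]$ at which $y(t-r)$ lies in the ball. The displacement between these two times is at most $D$. Hence
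\[
|P(s)|\le\bar P(s):=D+\int_T^s|\dot y(t-r)-u[r]|\id r .
\]
Since $\Psi'\le0\le\Psi''$, two integrations by parts give
\[
\Big|\int_T^t\Psi'P'\Big|\le-\Psi'(t)\bar P(t)+\int_T^t\Psi''\bar P=D|\Psi'(T)|+\int_T^t|\Psi'|\,\bar P' .
\]
The first term on the right is $\cO(\eps^{3/2}\ell^{-5/2})$. The second is controlled by \eqref{eq:basic}, because $|\Psi'|\le C\Psi$ on $[1,\infty)$. Thus $|N|\le C(1+|w_0|)\Psi(t)+C\eps^{3/2}\ell^{-5/2}$, and (iii) follows from \eqref{eq:master}.
\end{proof}

\section{Proof of Lemma \ref{lem:escape}}\label{app:escape}
Since $A$ is odd, we may take the upper sign. The path $q=\Phi^{-1}(Y)$ satisfies
\begin{equation}\label{eq:q}
q_1'=hf(q_1)f'(q_2)+\cO(\eps),\qquad q_2'=-hf'(q_1)f(q_2)+\cO(\eps),
\end{equation}
and $q=Y$ in the square $[-1,1]^2$. Gronwall's inequality gives $q=\cO(\eps)$ on $[0,1]$. We have $q_2f'(q_1)f(q_2)\ge0$ in the square, and everywhere in the open case. Therefore
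\begin{equation}\label{eq:q2}
|q_2(s)|\le C\eps(1+s)
\end{equation}
until $q$ leaves the square, and on all of $[0,\ell^2]$ in the open case.

Near the origin, $A_1(Y)=-Y_1+\cO(|Y|^3+\eps|Y|)$. As long as $s\le S$ and $|Y|\le\eps^{3/4}$, we thus have
\[
Y_1'=hY_1+\xi_1+\cO(\eps^{7/4}).
\]
Since $\eps^{7/4}=o(\delta)$, variation of constants gives $Y_1(s)\asymp\delta(e^s-1)$. Now $\delta e^S=\eps^{3/4}\ell^{-p}$. Together with \eqref{eq:q2}, this shows that $|Y|<\eps^{3/4}$ persists up to $s=S$, and that $q_1(S)\ge\eps^{4/5}$.

From then on, while $q$ is in the square, \eqref{eq:q} and \eqref{eq:q2} give $q_1'=f(q_1)(1+\cO(\eps^{1/5}))$. The function $1/f(x)-1/x$ is bounded on $(0,1]$, and $\eps^{1/5}\ell^2\to0$. Hence $q_1(s)\asymp\delta e^s$ until $q_1$ reaches $1$. This happens at a time
\[
s_1=\log(1/\delta)+\cO(1)=T+(p+1)\log\ell+\cO(1).
\]
In particular $s_1>T$, which proves (i).

In the open case, $(\log\sinh q_1)'=1+\cO(\eps)$ on $[s_1,\ell^2]$, so $q_1(s)=s+\log\delta+\cO(1)$. On $[T+\sqrt\ell,\ell^2]$ we therefore have $q_1\to\infty$ and $q_2\to0$ uniformly as $\eps\to0$. There $Y=\varsigma q$ and $u(Y)=\varsigma u_0(q)=-\varsigma e_1+o(1)$. This proves (ii).

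In the confined case, $u_0$ vanishes outside $[-\rho,\rho]^2$, so $|q_i|\le\rho+C\eps\ell^2$. The orbit of $-u_0$ through $e_1$ converges to $\rho e_1$, and $q(s_1)=e_1+o(1)$. Fix $\zeta>0$. By continuous dependence on bounded time intervals, for small $\eps$ the coordinate $q_1$ exceeds $\rho-\zeta$ at some time before $T+\sqrt\ell$.

It remains to see that $q_1$ cannot move back. For $x,r\ge0$ we have $0\le f(x+r)\le f(x)+rf'(x)+Cr^2$. Optimizing in $r$ and using the symmetry of $f$ gives $f'\ge-C|f|^{1/2}$ on $\R$. The function $f(x_1)f(x_2)$ is conserved by $u_0$, so $|f(q_1)f(q_2)|\le C\eps\ell^2$. While $q_1\ge0$, it follows that
\[
q_1'\ge-Cf(q_1)|f(q_2)|^{1/2}-C\eps\ge-C\eps^{1/2}\ell\qquad(s_1\le s\le\ell^2).
\]
Thus $q_1$ decreases by at most $o(1)$ before time $\ell^2$. As $\zeta$ is arbitrary, $q_1=\rho+o(1)$ on $[T+\sqrt\ell,\ell^2]$. There $Y=\varsigma q$, and (iii) follows. \qed

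\section{Proof of Lemma \ref{lem:memory}}\label{app:memory}
Put $Y(r)=y(t_*-r)$, and write $a[r]$ and $u[r]$ for the values of $\tilde a$ and $\tilde u$ at $(Y(r),t_*-r)$. By \eqref{eq:window}, Lemma \ref{lem:escape} applies to $Y$ with $h=1$ and $\xi(r)=-w(t_*-r)$. Since $g_1=0$ and $w=\cO(\eps)$,
\[
(\cF w)_1(t_*-s)=\beta\int_s^{t_*}\Psi(r-s)\,a_1[r]\id r+\cO(\eps^2).
\]
For $0\le r\le T$, Lemma \ref{lem:escape}(i) gives $|a[r]|+|u[r]|\le C|Y(r)|\le C(\delta e^r+\eps\ell)$. Hence $a[r]=\cO(\eps^{3/4})$ for $s\le r\le S+1$; for negative $r$ this is the additional hypothesis. This range contributes $\cO(\eps^{7/4})=o(\delta)$ to the integral.

For $S+1\le r\le T$ we have $\Psi(r-s)\le C\eps^{3/2}$. The contribution of this range is therefore at most
\[
C\eps^{3/2}(\delta e^T+\eps\ell^2)=\cO(\delta/\ell).
\]
The same bound holds for $\Psi(T-s)|u[T]|$.

To the range $r\ge T$ we apply Lemma \ref{lem:tail}, at the time $t_*-s$ and with $\theta=T-s$. Its error term is $\cO(\eps^2)$. The part of $N$ that comes from $r\ge\ell^2$, including the boundary term at $r=t_*$, is at most $C\Psi(\ell^2-s)=\cO(\eps^{3/2}\ell^{-3})=o(\delta)$. We conclude that
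\begin{equation}\label{eq:J}
(\cF w)_1(t_*-s)=\beta J+o(\delta),\qquad J=\int_T^{\ell^2}\Psi'(r-s)\,u_1(Y(r))\id r .
\end{equation}
Since $T-s\asymp\ell$, Lemma \ref{lem:psi}(ii) shows that, for $j=0,1$,
\begin{equation}\label{eq:weights}
\Psi^{(j)}(T+\sqrt\ell-s)=(1+o(1))\Psi^{(j)}(T-s),\qquad \Psi^{(j)}(\ell^2-s)=o\big(|\Psi^{(j)}(T-s)|\big).
\end{equation}

In the open case, Lemma \ref{lem:escape}(ii) and \eqref{eq:weights} with $j=0$ give $J=\pm\varsigma\Psi(T-s)+o(\delta)$.

In the confined case, we substitute $u_1(Y)=-Y_1'+\cO(\eps)$ and integrate by parts. The boundary terms are $o(\delta)$, by \eqref{eq:weights} and because $Y(T)=o(1)$ and $Y(\ell^2)=\cO(1)$. Lemma \ref{lem:escape}(iii), the sign of $\Psi''$ and \eqref{eq:weights} with $j=1$ then give
\[
J=\int_T^{\ell^2}\Psi''(r-s)\,Y_1(r)\id r+o(\delta)=\pm\varsigma\rho\,|\Psi'(T-s)|+o(\delta).
\]
Since $\beta\varsigma=-|\beta|$, in both cases $\beta J=\mp m(s)+o(\delta)$. With \eqref{eq:J}, this proves \eqref{eq:reproduce}. \qed
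\end{appendices}

\begin{thebibliography}{99}
\bibitem{MR} M.~R. Maxey and J.~J. Riley. Equation of motion for a small rigid sphere in a nonuniform flow. \emph{Phys. Fluids}, 26:883--889, 1983.

\bibitem{RJM} J.~Rubin, C.~K.~R.~T. Jones, and M.~Maxey. Settling and asymptotic motion of aerosol particles in a cellular flow field. \emph{J. Nonlinear Sci.}, 5:337--358, 1995.

\bibitem{FB} J.~Ferry and S.~Balachandar. A fast Eulerian method for disperse two-phase flow. \emph{Int. J. Multiphase Flow}, 27:1199--1226, 2001.

\bibitem{HS} G.~Haller and T.~Sapsis. Where do inertial particles go in fluid flows? \emph{Physica D}, 237:573--583, 2008.

\bibitem{FH} M.~Farazmand and G.~Haller. The Maxey--Riley equation: Existence, uniqueness and regularity of solutions. \emph{Nonlinear Anal. Real World Appl.}, 22:98--106, 2015.

\bibitem{LFH} G.~Provencher Langlois, M.~Farazmand, and G.~Haller. Asymptotic dynamics of inertial particles with memory. \emph{J. Nonlinear Sci.}, 25:1225--1255, 2015. arXiv:1409.0634.

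\bibitem{CS} D.~Crisan and O.~D. Street. On the analytical aspects of inertial particle motion. \emph{J. Math. Anal. Appl.}, 516:126467, 2022. arXiv:2111.08470.

\bibitem{PVG} S.~G. Prasath, V.~Vasan, and R.~Govindarajan. Accurate solution method for the Maxey--Riley equation, and the effects of Basset history. \emph{J. Fluid Mech.}, 868:428--460, 2019.

\bibitem{Kumar} P.~Kumar, A.~V.~S. Nath, M.~Panchagnula, and A.~Roy. Trapping and transport of inertial particles in a Taylor--Green vortex: Effects of added mass and history force. \emph{Phys. Rev. Fluids}, 10:104304, 2025.

\bibitem{DO} O.~A. Druzhinin and L.~A. Ostrovsky. The influence of Basset force on particle dynamics in two-dimensional flows. \emph{Physica D}, 76:34--43, 1994.

\bibitem{APS} M.~Farazmand and G.~Haller. Inertial particle dynamics: Coherent structures in the presence of the Basset--Boussinesq memory term. APS Division of Fluid Dynamics Meeting, abstract G35.6, 2013.

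\bibitem{GM} R.~Gorenflo and F.~Mainardi. Fractional calculus: Integral and differential equations of fractional order. In \emph{Fractals and Fractional Calculus in Continuum Mechanics}, pages 223--276. Springer, 1997.

\bibitem{Daitche} A.~Daitche. On the role of the history force for inertial particles in turbulence. \emph{J. Fluid Mech.}, 782:567--593, 2015. arXiv:1501.04770.

\bibitem{SH} T.~Sapsis and G.~Haller. Instabilities in the dynamics of neutrally buoyant particles. \emph{Phys. Fluids}, 20:017102, 2008.

\bibitem{Luchko} Y.~Luchko. Maximum principle for the generalized time-fractional diffusion equation. \emph{J. Math. Anal. Appl.}, 351:218--223, 2009.
\end{thebibliography}

\end{document}
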